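# The edit distance function of powers of cycles: all densities up to 1/2, and the limits of the clique-spectrum bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the edit distance function of $\mathrm{Forb}(C_h^t)$ on $[0,1/2]$ for every $t\ge1$ and $h\ge 2t+2$. This completes the function on $[0,1]$ for all $h\ge 2t(t+1)+1$, and in particular for all cycles. For $t\ge4$ and $h\ge 2t+5$, we also determine exactly when the function equals the clique-spectrum bound at every density.

## 1. Introduction

Let $t\ge 1$ and $h\ge 2t+2$. The graph $H=C_h^t$ has vertex set $\mathbb Z_h$, and two vertices are adjacent if their cyclic distance is at most $t$. (For smaller $h$ it is complete.) Let $\mathrm{Forb}(H)$ be the class of graphs with no induced copy of $H$.

Consider the maximum, over $n$-vertex graphs with $\lfloor p\binom n2\rfloor$ edges, of the least number of edge changes needed to reach $\mathrm{Forb}(H)$. The *edit distance function* $\mathrm{ed}(p)$ is the limit of this maximum divided by $\binom n2$. Since $\mathrm{ed}(0)=\mathrm{ed}(1)=0$, we consider $0<p<1$.

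The *clique spectrum* $\Gamma$ is the set of pairs $(a,b)\neq(0,0)$ such that $V(H)$ cannot be partitioned into $a$ independent sets and $b$ cliques, with empty parts allowed. It gives the standard upper bound
$$\mathrm{ed}(p)\le\gamma(p):=\min_{(a,b)\in\Gamma}\frac{p(1-p)}{a(1-p)+bp}.$$
Throughout, we write
$$T=t+1,\qquad \alpha=\left\lfloor\frac hT\right\rfloor,\qquad \chi=\left\lceil\frac h\alpha\right\rceil,\qquad b_a=\left\lfloor\frac{h-1}{T+a}\right\rfloor\quad(0\le a\le t).$$
Thus $b_a\ge1$ and $b_a(T+a)<h\le(b_a+1)(T+a)$.

### Previous results

Marchant and Thomason [4] determined the function for $C_4$, and Martin [5] did so for cycles of length at most 9. Peck [8] settled all odd cycles, and even cycles for $p\ge1/\lceil h/3\rceil$.

Berikkyzy, Martin and Peck [2] proved that if $h\ge2t(t+1)+1$, then $\mathrm{ed}(p)=\gamma(p)$

- for all $p$, when $(t+1)\nmid h$;
- for $p\ge1/\lceil h/(2t+1)\rceil$, when $(t+1)\mid h$.

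They left open the case of small $p$ with $(t+1)\mid h$, and the case $h\le2t(t+1)$. They remarked that their arguments for $p<1/2$ need only $h\ge\max\{t(t-1),2t+2\}$.

The best subsequent result that I know of is due to Kathapurkar and Mycroft [3]. For $(t+1)\mid h$ and $h\ge4t(2t+1)$, they extended the equality to
$$p\ge\frac{t}{(c_0-1)b_t+t},\qquad\text{where } c_0=\left\lfloor\frac{\lfloor h/t\rfloor+1}{3}\right\rfloor .$$
They also settled $C_{10}$ and $C_{12}$. An interval of densities remained open for every even cycle of length at least 14.

### New results

**Theorem 1.** For all $t\ge1$, $h\ge2t+2$ and $0<p\le1/2$,
$$\mathrm{ed}(p)=\gamma(p)=\min\left\{\frac p{\chi-1},\ \min_{0\le a\le t}\frac{p(1-p)}{a(1-p)+b_ap}\right\}.\tag{1}$$

**Corollary 2.** If $h\ge2t(t+1)+1$, then (1) holds for all $p\in(0,1)$, whether or not $t+1$ divides $h$. In particular, for every even $h\ge6$ and every $p\in[0,1]$,
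$$\mathrm{ed}_{\mathrm{Forb}(C_h)}(p)=\min\left\{\frac{p(1-p)}{1+(\lceil h/3\rceil-2)p},\ \frac{1-p}{h/2-1}\right\}.$$

It was suggested in [2] that a closer analysis of $p\ge1/2$ might lower the bound $2t(t+1)+1$. For $t\ge4$ it cannot be lowered.

**Theorem 3.** Let $t\ge4$ and $h\ge2t+5$. Then $\mathrm{ed}(p)=\gamma(p)$ for all $p\in(0,1)$ if and only if
$$h\ge2t(t+1)+1\qquad\text{or}\qquad h-t(2t+1)\in\{0,1,2\}.$$
In these cases (1) holds for all $p\in(0,1)$.

Where equality fails, we do not determine the function on $(1/2,1)$.

The main new tool is Theorem 5, a weighted extremal theorem for graphs with no cycles of two consecutive lengths.

## 2. Colored regularity graphs

A *colored regularity graph* (CRG) $K$ is a complete graph whose vertices are white or black and whose edges are white, gray or black. We write $H\mapsto K$ if there is a map $V(H)\to V(K)$, called an embedding, such that:

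- every edge goes to a black vertex, a black edge or a gray edge;
- every non-edge goes to a white vertex, a white edge or a gray edge.

Let $M_K(p)$ be the matrix indexed by $V(K)$ with entries $p$, $0$, $1-p$ for white, gray, black respectively. Vertex colors determine the diagonal. Let $g_K(p)$ be the minimum of $x^{\mathsf T}M_K(p)x$ over probability vectors $x$. We use three known facts.

**(F1)** [1] The function $\mathrm{ed}$ is continuous and concave on $[0,1]$.

**(F2)** [1, 4] We have $\mathrm{ed}(p)=\min\{g_K(p):H\not\mapsto K\}$. For $p<1/2$, the minimum is attained by a CRG with no black edges in which every edge at a white vertex is gray. For $p>1/2$, the same holds with black and white interchanged.

**(F3)** [5] If $K$ consists of two parts $K_1,K_2$ joined only by gray edges, then $1/g_K=1/g_{K_1}+1/g_{K_2}$.

For a graph $F$ and a real number $r>1$, define
$$Q(x)=\sum_vx_v^2+\frac2r\sum_{uv\in E(\overline F)}x_ux_v,\qquad W_r(F)=\frac1{\min_x Q(x)},$$
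where $x$ ranges over probability vectors. Set $W_r(F)=0$ if $F$ has no vertices.

Call $F$ *reduced* if it has no vertices or some minimizer has full support. Restricting $F$ to the support of a minimizer makes it reduced and does not change $W_r(F)$.

Let $K$ have the form described in (F2). Suppose $p<1/2$, $K$ has $a$ white vertices, and $F$ is the graph of gray edges on its black vertices. Then (F3) gives
$$\frac{1-p}{g_K(p)}=ar+W_r(F),\qquad r=\frac{1-p}p.\tag{2}$$
Suppose instead that $p>1/2$, $K$ has $b$ black vertices, and $F$ is the graph of gray edges on its white vertices. Then
$$\frac p{g_K(p)}=br+W_r(F),\qquad r=\frac p{1-p}.\tag{3}$$
In either case, an optimal $K$ can be chosen with $F$ reduced.

The following is a rescaled form of Martin's symmetrization identities [5]. We write $y(X)=\sum_{v\in X}y_v$.

**Lemma 4.** Let $F$ be nonempty and reduced, and let $W=W_r(F)$. There are weights $0<y_v\le1$ of total $W$ such that, for every $v$,
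$$y(N_{\overline F}(v))=r(1-y_v),\qquad y(N_F(v))=W-r+(r-1)y_v.$$
Consequently $W\le|V(F)|$, and any $j$ vertices have at least $W-jr$ common neighbors.

*Proof.* Let $x$ be a minimizer with full support. Lagrange multipliers give $x_v+x(N_{\overline F}(v))/r=1/W$ for all $v$. Taking $y=Wx$ gives both identities and $y_v\le1$. The complement of each $N_F(v)$ has weight at most $r$, and the size of any set is at least its weight. This gives the last assertions. ∎

## 3. Graphs with no cycles of two consecutive lengths

**Theorem 5.** Let $m\ge3$ and $r>1$. If $F$ has no cycle of length $m$ or $m+1$, then
$$W_r(F)\le\max\left\{m-1,\ r+\frac{m-1}2\right\}.$$

For odd $m$ this is sharp for every $r$. The first term is attained by $K_{m-1}$. The second is approached by joining $K_{(m-1)/2}$ to a large independent set.

We first prove a weighted Erdős–Gallai-type lemma. Paths with both ends in a prescribed set, and their use in counting two-step walks from a vertex, come from Nikiforov [7]. Other weighted versions of his lemma appear in [9].

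An *$S$-path* is a path, possibly a single vertex, with both ends in $S$. Write $d_S(w)=|N(w)\cap S|$.

**Lemma 6.** Let $n\ge1$. Let $G$ have vertex partition $S\cup R$, with $R$ independent, and suppose every $S$-path has at most $n$ vertices. Then for every $z:V(G)\to[0,1]$,
$$\sum_w z_w\,d_S(w)\le\frac{n-1}2\bigl(|S|+z(S)\bigr)+n\,z(R).$$

*Proof.* We use induction on $|V(G)|$, the empty case being trivial.

Deleting $w\in R$ lowers the left side by $z_w\deg w$ and the right side by $nz_w$. Deleting $u\in S$ lowers the left side by $z_ud_S(u)+z(N(u))\le(1+z_u)\deg u$ and the right side by $(1+z_u)(n-1)/2$. So we may assume that all vertices of $R$ have degree greater than $n$, and all vertices of $S$ have degree at least $n/2$. In particular $S\neq\emptyset$.

Let $P=u_1\dots u_s$ be a longest $S$-path. Since $s\le n$, every vertex of $R$ has a neighbor in $S\setminus V(P)$. We claim:

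$(*)$ If a path with vertex set $V(P)$ starts in $S$, then its last vertex has no neighbor outside $P$.

Otherwise, append such a neighbor $w$. If $w\in R$, also append a neighbor of $w$ in $S\setminus V(P)$. The result is a longer $S$-path, which proves $(*)$.

Thus all neighbors of $u_1$ and $u_s$ lie on $P$, and $s\geq 2$. Since $\deg u_1+\deg u_s\ge n\ge s$, there is an $i\in\{1,\dots,s-1\}$ with $u_1u_{i+1},u_iu_s\in E(G)$. Hence $V(P)$ spans a cycle, understood to be an edge if $s=2$.

Suppose this cycle contains some $w\in R$. The successor of $w$ lies in $S$, and traversing the cycle from that successor to $w$ contradicts $(*)$. So $V(P)\subseteq S$, and $(*)$ now shows that $V(P)$ is a component of $G$. Deleting it lowers the left side by at most
$$(n-1)\,z(V(P))\le\frac{n-1}2\bigl(s+z(V(P))\bigr).$$
Induction completes the proof. ∎

*Proof of Theorem 5.* We may assume that $F$ is reduced. Put $W=W_r(F)$ and $k=(m-1)/2$. Suppose for a contradiction that
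$$\kappa:=W-r>k\qquad\text{and}\qquad\delta:=W-2k>0.$$
Take the weights of Lemma 4, and let $v$ have maximum weight $\mu\le1$. Put $S=N_F(v)$ and $R=N_{\overline F}(v)$. Then
$$D:=y(S)=\kappa+(r-1)\mu,\qquad y(R)=r(1-\mu).$$

Let $G$ be obtained from $F-v$ by deleting the edges inside $R$. Suppose $G$ has an $S$-path with at least $m-1$ vertices. Since $R$ is independent in $G$, its $(m-1)$st or $m$th vertex lies in $S$. The corresponding initial segment, together with $v$, forms a cycle of length $m$ or $m+1$, which is impossible.

So Lemma 6 applies with $n=m-2=2k-1$ and $z=y/\mu$. It gives
$$\sum_{w\ne v}y_wd_S(w)\le(k-1)(\mu|S|+D)+(2k-1)r(1-\mu).$$
By Lemma 4, the left side equals
$$\sum_{u\in S}\bigl(y(N_F(u))-\mu\bigr)=|S|(\kappa-\mu)+(r-1)D.$$
Therefore
$$|S|(\kappa-k\mu)+(r-k)D\le(2k-1)r(1-\mu).$$
Since $\kappa-k\mu>0$ and $|S|\ge D/\mu$, we obtain
$$D\left(\frac\kappa\mu+r-2k\right)\le(2k-1)r(1-\mu).\tag{4}$$

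On the other hand, $D/\mu\ge\kappa+r-1=2k-1+\delta$ and $D>\kappa(1-\mu)$. Hence
$$
\begin{aligned}
D\left(\frac\kappa\mu+r-2k\right)&=\frac D\mu\,\kappa(1-\mu)+D\delta\\
&>(1-\mu)\,\kappa\,(2k-1+2\delta)\\
&\ge(1-\mu)(2k-1)(\kappa+\delta)\\
&\ge(1-\mu)(2k-1)r.
\end{aligned}
$$
The last two steps use $2\kappa>2k-1$ and $\kappa+\delta=r+2(\kappa-k)>r$. This contradicts (4). ∎

## 4. Densities at most 1/2

An *arc* is a set of consecutive vertices of $\mathbb Z_h$. A *window* is an arc with $T$ vertices, so every window is a clique.

The independence number of $H$ is $\alpha$, so its chromatic number is at least $\chi$. Equality holds: cut $\mathbb Z_h$ into $\alpha$ arcs with sizes between $T$ and $\chi$, and color each vertex by its position in its arc.

**Lemma 7.** Every clique of $H$ has at most $T$ vertices. If $h>3t$, every clique lies in a window. If $h\ge2t+5$, every clique not lying in a window has at most $T-2$ vertices.

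*Proof.* First let $h>3t$. Represent a clique containing $0$ by integers in $[-t,t]$. Two such integers with difference in $(t,2t]$ are nonadjacent, so the clique lies in a window.

In general, put $n=h-2T$. The non-neighbors of $v$ are $v+T,\dots,v+T+n$. Let $C$ be a clique of size $q\ge1$, and let $d_1,\dots,d_q$ be the clockwise steps between its consecutive vertices, so that $\sum d_i=h$. The union of the non-neighborhoods of its vertices has size $\sum_i\min(d_i,n+1)$ and is disjoint from $C$.

Hence the number $c$ of steps longer than $n+1$ is positive, and $2q+cn\le h=2T+n$. This gives $q\le T$. It also gives $q\le T-2$ if $c\ge2$ and $n\ge3$.

If $c=1$, traverse $C$ clockwise from the vertex $v$ following the long step. The remaining steps cannot jump over the $n+1$ non-neighbors of $v$. So $C\subseteq\{v,\dots,v+t\}$. ∎

The next lemma extends the embeddings of [2]. The chorded cycle in (iii) is needed for small $h$.

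**Lemma 8.** Let $K$ have $a$ white vertices, no black edges, and only gray edges at its white vertices. Let $F$ be the gray graph on its black vertices. Then $H\mapsto K$ in each of the following cases.

(i) $a\ge\chi$; or $a\ge t+1$ and $V(F)\ne\emptyset$.

(ii) $a=t$ and $|V(F)|>b_t$.

(iii) $a\le t$ and, with $m=b_a+1$, the graph $F$ contains one of:

- a clique of size $m$;
- a cycle of length $s$, where $m\le s\le h/t$;
- a cycle $v_1\dots v_m$ with $v_1v_3\in E(F)$, where $m\ge3$.

*Proof.* (i) If $a\ge\chi$, use a proper coloring. Otherwise, send a window to a black vertex and color the remaining arc periodically with $T$ white vertices.

(ii) We have $(b_t+1)T\le b_t(2t+1)+1\le h\le(b_t+1)(2t+1)$. So we can cut $\mathbb Z_h$ into $b_t+1$ arcs with sizes in $[T,2t+1]$. For $1\le j\le t$, send the $j$th vertex of every arc to the $j$th white vertex. The rest of $H$ consists of $b_t+1$ cliques with no edges between them. Send these to distinct black vertices.

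(iii) Consider a partition of $\mathbb Z_h$ into consecutive arcs $I_1,I_2,\dots$ of size at most $T+a$. For $1\le j\le a$, the vertices in position $T+j$ of their arcs form an independent set. Send this set to the $j$th white vertex. The rest of $I_i$ is a clique, which we send to the $i$th vertex of the given subgraph of $F$. It remains to choose the arcs so that all edges between these cliques go to gray edges.

For a clique of size $m$, any such partition into $m$ arcs works. For a cycle of length $s$, use $s$ arcs with sizes in $[t,T+a]$; then only cyclically consecutive arcs have edges between them. For the chorded cycle, give all arcs except $I_2$ size $T+a$; then the only additional pair that can have edges between them is $I_1,I_3$. ∎

Define
$$\mathcal P=\{(a,b_a):0\le a\le t\}\cup\{(\chi-1,0)\}.$$
By Lemma 8, every pair in $\Gamma$ is coordinatewise at most some pair in $\mathcal P$.

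**Lemma 9.** Every pair in $\mathcal P$ belongs to $\Gamma$, except possibly the pairs $(a,1)$ when $2t+3\le h\le3t$.

*Proof.* Clearly $(\chi-1,0)\in\Gamma$. Suppose $H$ is partitioned into $a\le t$ independent sets and $b_a$ cliques.

If $h>3t$, we argue as in [2]. Enlarge the cliques to windows. The uncovered vertices form at most $b_a$ arcs. Each has at most $a$ vertices, because any $a+1$ consecutive vertices form a clique. Thus $h\le b_a(T+a)$, a contradiction.

If $h\le3t$, then $\alpha=2$ and $b_a\le2$. When $b_a=2$, Lemma 7 gives $h\le2T+2a$, again a contradiction.

Finally, if $h=2t+2$, then $b_a=1$ and $H$ is complete $T$-partite with parts of size two. Deleting a clique leaves a copy of $K_T$, which cannot be covered by $a$ independent sets. ∎

*Proof of Theorem 1.* In the exceptional case of Lemma 9 we have $\chi-1\ge t+1$. For $p\le1/2$, this gives $a/p+1/(1-p)\le(\chi-1)/p$, so the exceptional pairs do not affect the minimum in (1). The second equality in (1) follows.

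By continuity, it remains to show that $\mathrm{ed}(p)\ge\gamma(p)$ for $p<1/2$. Suppose not. Take an optimal $K$ as in (2), with $a$ white vertices and $F$ reduced, and put $W=W_r(F)$. Then
$$ar+W>a'r+b'\qquad\text{for all }(a',b')\in\mathcal P.\tag{5}$$

If $a\ge t+1$, Lemma 8(i) gives $W=0$ and $a\le\chi-1$. If $a=t$, Lemmas 4 and 8(ii) give $W\le b_t$. Both contradict (5), so $a\le t-1$.

Put $m=b_a+1$. By (5),
$$W>jr+b_{a+j}\qquad(0\le j\le t-a).\tag{6}$$
For $1\le j\le t-a$, Lemma 4 therefore shows that any $j$ vertices of $F$ have at least $b_{a+j}+1$ common neighbors. Moreover, since $h-1\ge(m-1)(T+a)$,
$$b_{a+j}+1\ge m-\left\lceil\frac{j(m-1)}{T+a+j}\right\rceil.\tag{7}$$

In particular $F$ has an edge, so $m\ge3$ by Lemma 8(iii). By (7),
$$b_{a+1}\ge\left\lfloor\frac{2(m-1)}3\right\rfloor\ge\frac{m-1}2.$$
Theorem 5 and (6), with $j=0,1$, show that $F$ contains a cycle of length $m$ or $m+1$.

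Lemma 8(iii) now forces $h<(m+1)t$. Together with $h>(m-1)(T+a)$, this gives
$$(m-1)(a+1)\le2t-2.\tag{8}$$
Hence $a\le t-2$, and we may also use (7) with $j=2$.

*Case $m\le t+3$.* By (7), $F$ has minimum degree at least $m-1$, and any two vertices have at least $m-2$ common neighbors. So $F$ contains a triangle $v_1v_2v_3$. If $m\ge4$, extend it greedily to a path $v_1\dots v_{m-1}$. This path has $m-3$ internal vertices, so its ends have a common neighbor $v_m$ outside it. For every $m\geq3$ we obtain the chorded cycle of Lemma 8(iii), a contradiction.

*Case $m\ge t+4$.* By (8), we have $a=0$, $t\ge5$ and $9\le m\le2t-1$. By (7), any two vertices have at least $m-4$ common neighbors. Also $h>(m-1)(t+1)\ge mt$, so $F$ has no cycle of length $m$ by Lemma 8(iii). It therefore has a cycle $v_0v_1\dots v_m$ of length $m+1$.

A chord $v_iv_{i+2}$ (indices modulo $m+1$) would create a cycle of length $m$. So would a common neighbor of $v_0$ and $v_3$ outside the cycle. Thus all common neighbors of $v_0$ and $v_3$ lie on the cycle and avoid the six distinct vertices
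$$v_0,\ v_1,\ v_2,\ v_3,\ v_5,\ v_{m-1}.$$
There are at most $m-5$ of them, a contradiction. ∎

When $h>3t$, Lemma 9 gives $\mathrm{ed}(p)\le\gamma(p)\le(1-p)/b_0$. Concavity and $\mathrm{ed}(1)=0$ then give the implication
$$\mathrm{ed}(p_1)=\frac{1-p_1}{b_0}\quad\Longrightarrow\quad\mathrm{ed}(p)=\gamma(p)=\frac{1-p}{b_0}\ \text{ for all }p\in[p_1,1).\tag{9}$$

*Proof of Corollary 2.* Since $h>3t$, the second equality in (1) holds for all $p$. For the first, we follow [2] in the range $p\ge 1/2$.

Here $b_0\ge2t$. For $0\le a\le t$,
$$h\le(b_0+1)T\le(b_0+1-a)(T+a),$$
so $a+b_a\le b_0$. Also $\alpha\ge t$, so $\chi-1\le t+1\le b_0$. Theorem 1 gives $\mathrm{ed}(1/2)=1/(2b_0)$, and (9) completes the proof. ∎

## 5. Densities above 1/2: proof of Theorem 3

In this section $p>1/2$ and $r=p/(1-p)$. Put
$$\Phi(r)=\max\{a+br:(a,b)\in\mathcal P\}.$$
By Lemmas 8 and 9, $p/\gamma(p)\le\Phi(r)$, with equality when $h>3t$.

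A *cluster CRG* has its white vertices partitioned into nonempty clusters. Edges within a cluster are black, and all other edges are gray. If there are $b$ black vertices and the clusters have sizes $s_1,\dots,s_a$, then (F3) gives
$$\frac p{g_K(p)}=br+\sum_{j=1}^af(s_j),\qquad f(s)=\frac{sr}{r+s-1}.\tag{10}$$
The function $f$ is strictly increasing, with $f(1)=1$ and $f(s)<r$.

### 5.1 The three exceptional values

Let $t\ge4$ and $h=t(2t+1)+e$, where $e\in\{0,1,2\}$. Then $b_0=2t-1$, $b_t\le t$ and $\chi=t+2$.

The convex function $a\mapsto a+(h-1)/(T+a)$ is less than $2t$ at $a=0$ and at $a=t-1$. Hence $a+b_a\le2t-1$ for all $a\le t-1$. So the only possible pair $(a,b)\in\Gamma$ with $a+b\ge2t$ is $(t,t)$.

Fix $1<r<t/(t-1)$, so that $r<4/3$. Take an optimal $K$ as in (3), with $F$ reduced. We first show that $K$ is a cluster CRG, a special case of a result of Martin and Riasanovsky [6].

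Suppose $\overline F$ has an induced path on three vertices. Perturb a minimizer of full support by $\varepsilon(1,-2,1)$ along this path. The linear term vanishes, so $Q$ changes by $\varepsilon^2(6-8/r)<0$, which is impossible. Thus $\overline F$ is a disjoint union of cliques, as required.

Let $K$ have $a$ clusters and $b$ black vertices. Keeping one vertex from each cluster shows that $(a,b)\in\Gamma$. If $a+b\le2t-1$, then (10) gives $p/g_K(p)\le(2t-1)r$.

Otherwise $a=b=b_t=t$, and so $e\in\{1,2\}$. We claim that every cluster is a single vertex. Suppose some cluster contains two vertices $u,v$.

Partition $\mathbb Z_h$ into $t$ windows separated by $t$ gaps, with $t-1$ gaps of size $t-1$ and one of size $2t-1+e$. Number the positions in each gap from 1. Define a map as follows.

- Send the windows to the black vertices.
- For $1\le j\le t-1$, send all vertices in positions $j$ and $j+T$ to one vertex of the $j$th other cluster.
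- In the long gap, send position $t+1$ to $v$. Send position $t$, and position $2t+1$ if it exists, to $u$.

This embeds $H$ in $K$, a contradiction. The claim follows.

We have shown that for $1<r<t/(t-1)$,
$$\frac p{\mathrm{ed}(p)}\le\max\{(2t-1)r,\ t+b_tr\}\le\Phi(r)=\frac p{\gamma(p)}.$$
Since $\mathrm{ed}\le\gamma$, equality holds throughout. By continuity it also holds at $r=t/(t-1)$, where the maximum equals $b_0r$. Theorem 1 and (9) now give $\mathrm{ed}=\gamma$ on $(0,1)$.

With Corollary 2, this proves the "if" direction of Theorem 3.

### 5.2 A covering lemma

Suppose $H$ embeds in a cluster CRG with $b\ge1$ black vertices and $a\le t$ clusters. Suppose also that the preimage of each black vertex lies in a window. Fix these $b$ windows, and let $U$ be the set of vertices they do not cover.

Call a cluster *thin* if the vertices of $U$ mapped into it form an independent set, and *thick* otherwise. A cluster of size one is always thin.

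**Lemma 10.** Let $i$ be the number of thin clusters, and let $\sigma$ be the total size of the thick clusters.

(a) If $i+\sigma\le t$, then $h\le b(T+i)+\sigma$.

(b) For every $z\ge\sigma+a-i$,
$$h\le b(T+i)+z+i\left\lfloor\frac z{T-i}\right\rfloor.$$

*Proof.* We have $h\le bT+|U|$, and $U$ consists of at most $b$ maximal arcs, which we call gaps.

(a) Every clique in $U$ has at most $i+\sigma\le t$ vertices. So no gap contains a window, and every gap is a clique. Each thin cluster receives at most one vertex from each gap.

The vertices of $U$ sent to a thick cluster induce a complete multipartite graph with at least two parts, which is connected. There are no edges between different gaps, so these vertices lie in one gap and form a clique. Their number is therefore at most the size of the cluster. Thus $|U|\le bi+\sigma$.

(b) The graph $H[U]$ is a disjoint union of powers of paths, so it has no induced $K_{1,3}$ or $C_4$. Hence an induced complete multipartite subgraph with at least two parts has all parts of size one, except possibly one part of size two. A thick cluster of size $s$ therefore receives at most $s+1$ vertices of $U$. Together, the thick clusters receive at most $z$.

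Cut each gap into windows and one remainder of size less than $T$. Suppose this produces $w$ windows in total. Each of them contains at least $T-i$ vertices sent to thick clusters, so $w\le\lfloor z/(T-i)\rfloor$. Since $U$ is a union of at most $b+w$ cliques, the thin clusters receive at most $i(b+w)$ vertices. Thus $|U|\le z+i(b+w)$. ∎

### 5.3 All other values

Let $t\ge4$ and $2t+5\le h\le2t(t+1)$, with $h-t(2t+1)\notin\{0,1,2\}$. By (F2), it suffices to find $r>1$ and a CRG $K$ with $H\not\mapsto K$ and $p/g_K(p)>\Phi(r)$.

Write $b=b_t$ and $h=b(2t+1)+1+\rho$, where $1\le b\le t$ and $0\le\rho\le2t$. Put
$$d=b_0-b=b+\left\lfloor\frac{\rho-b}T\right\rfloor.\tag{11}$$
The floor belongs to $\{-1,0,1\}$. Since $b_0\ge2$, it follows that $d\ge1$.

Also $d<t$. Otherwise, either $b=t$ and $\rho\ge t$, or $b=t-1$ and $\rho=2t$. These give $h>2t(t+1)$ and $h=t(2t+1)$ respectively, and both are excluded.

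**Case 1: $\Phi(r)=a+b_ar$ for some $r>1$ and some $1\le a\le t-1$.**

Then $b_a>b_t$, so $b_a\ge2$. Let $K$ have $b_a$ black vertices, one cluster of size two, and $a-1$ clusters of size one. By (10), $p/g_K(p)>\Phi(r)$. Suppose $H\mapsto K$.

If the preimage of some black vertex lies in no window, then $h\le3t$ by Lemma 7, and so $\alpha=b_a=2$. The same lemma gives
$$h\le T+(T-2)+2(a+1)=b_a(T+a).$$
Otherwise Lemma 10(a) applies, with $(i,\sigma)=(a,0)$ or $(a-1,2)$, and again gives $h\le b_a(T+a)$. Both conclusions contradict the definition of $b_a$.

**Reduction when Case 1 fails.** From now on, assume that Case 1 does not occur. Then
$$b_1<b_0.\tag{12}$$
Indeed, otherwise the largest $a$ with $b_a=b_0$ lies in $[1,t-1]$ and attains $\Phi(r)$ for large $r$.

Since $h\ge2t+5$, we have $b_1\ge2$. So $b_0\ge3$ and $h>3T$, and Lemma 10 applies to every embedding below.

By (12), $h\le b_0(t+2)\le\alpha(t+2)$, so $\chi-1\le t+1$. Consequently $\Phi(r)=\max\{b_0r,\ t+br\}$ for all $r>1$. Fix
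$$r=t/d>1,\qquad\text{so that}\qquad\Phi(r)=t+br.$$
We need a cluster CRG with $b$ black vertices and $\sum_jf(s_j)>t$ in which $H$ does not embed.

**Case 2: $\rho\ge t+2-b$.**

Take one cluster of size two and $t-1$ clusters of size one. Then $\sum_j f(s_j)>t$.

In an embedding with all clusters thin, Lemma 10(a) gives $h\le b(2t+1)$, which is false. If the cluster of size two is thick, Lemma 10(b) with $i=t-1$ and $z=3$ gives $h\le2tb+t+2$. This is also false, because $h=2tb+b+1+\rho\ge2tb+t+3$.

**Case 3: $\rho\le t+1-b$.**

Here $b\ne1$ because $h>3T$, and $b\ne t$ because $h-t(2t+1)\notin\{1,2\}$. Thus $2\le b\le t-1$.

By (11), $d=b-1$ if $\rho<b$, and $d=b$ if $\rho\ge b$. In the latter case $b\le\lfloor(t+1)/2\rfloor\le t-2$. So $d\le t-2$ in both cases. Put
$$n=t+d+1,\qquad a=\lfloor n/2\rfloor\le t-1,\qquad L=n+a=2n-\lceil n/2\rceil.$$

Divide $n$ white vertices into $a$ clusters, all of size two except for one of size three if $n$ is odd. We have $f(2)=2t/(t+d)$. If $n$ is even, then $af(2)>t$. If $n$ is odd, then $af(2)=t$ and $f(3)>f(2)$. In both cases $\sum_jf(s_j)>t$.

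Suppose $H$ embeds, with $i$ thin clusters. Then $\sigma\le n-2i$.

If $i>d$, then $i+\sigma\le t$. Since $n\le2t$ and $i\le t$, Lemma 10(a) gives
$$h\le bT+n+(b-2)i\le bT+bt,$$
a contradiction. So $i\le d$.

Apply Lemma 10(b) with $z=L-3i$. This gives
$$h\le bT+L+(b-3+w)i,\qquad w=\left\lfloor\frac{L-3i}{T-i}\right\rfloor.\tag{13}$$
Since $L\le3(t+d+1)/2$ and $d\le t-2$, the integer $L$ satisfies $L\le2T+d-2<3T$. Therefore $w\le2$, and $w=2$ forces $i\le L-2T\le d-2$.

We claim that $(b-3+w)i\le(b-2)d$. This is immediate if $w\le1$. If $w=2$, it follows from $(b-1)(d-2)\le(b-2)d$, which holds because $d\le b\le2b-2$.

Substituting this bound, $d\le t-2$ and $h=bT+bt+1+\rho$ into (13), we obtain
$$2n-\lceil n/2\rceil=L\ge2t+2b-3+\rho.\tag{14}$$

If $d=b$, then $n=t+b+1\ge7$ and $\rho\ge2$. But (14) gives $\lceil n/2\rceil\le3$, a contradiction.

If $d=b-1$, then $n=t+b\ge6$, and (14) forces $n=6$ and $\rho=0$. Thus $t=4$, $b=2$ and $h=19$. But then $b_0=b_1=3$, contradicting (12).

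So $H$ does not embed. This completes the proof of Theorem 3. ∎
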